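\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\FA}{\mathrm{A}}
\newcommand{\Cee}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Smoothing and coset spaces]{Smoothing on Lie groups and amenability properties of Fourier algebras of coset spaces}
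\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact subgroup of a locally compact group $G$. Forrest, Samei and Spronk found that the Fourier algebra $\FA(G/K)$ need not be operator weakly amenable. We determine exactly when it is, for every Lie group $G$ and, more generally, for every $G$ of finite dimension. The criterion involves only the Lie algebras of $G$ and $K$. It holds for the $2$-sphere, and fails for all higher spheres and for the flag manifold of $\mathrm{SU}(3)$. The proof rests on a sharp smoothing estimate for weight vectors in unitary representations. For arbitrary $G$ we also characterise weak amenability, operator amenability and amenability of $\FA(G/K)$.
\end{abstract}

\maketitle

In \cite{FSS}, Forrest, Samei and Spronk asked which amenability properties are held by the algebra $\FA(G/K)$ of \cite{Fo}, where $K$ is a compact subgroup of a locally compact group $G$. Although $\FA(G)$ is always operator weakly amenable \cite{Sp,Sa1}, they proved that $\FA(G\times G/\Delta)$ is not when $G$ is a nonabelian connected compact Lie group and $\Delta$ is the diagonal \cite[Thm.\ 3.1]{FSS}. We replace this theorem by a characterisation. Suppose $G$ has finite dimension, and let $\fk\subset\fg$ be the Lie algebras of $K$ and $G$. Call an ideal $\fri$ of $\fg$ \emph{admissible} if $\dim\fk/(\fk\cap\fri)\le1$. Our main result, Theorem \ref{main}, is that $\FA(G/K)$ is operator weakly amenable if and only if
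\begin{equation}\tag{$*$}\label{star}
\bigcap_{\fri\text{ admissible}}(\fk+\fri)=\fk .
\end{equation}

For trivial $K$ the four basic amenability properties are now understood. Operator amenability was settled by Ruan \cite{Ru}, and amenability by Forrest and Runde \cite{FR}. After the work in \cite{Jo,FR,FSS2,CG,LLSS}, Losert \cite{Lo2} completed the proof that $\FA(G)$ is weakly amenable exactly when the identity component $G_e$ is abelian. Less is known for other $K$. The algebra $\FA(G/K)$ is weakly amenable if $G_e$ is abelian \cite[Thm.\ 3.7]{FSS}. The closest result to ours is in \cite{FSS2}: for compact $G$, the algebra $\FA(G\times G/\Delta)$ is operator weakly amenable if and only if $G_e$ is abelian. This line was continued in \cite{LSS}. Those arguments use Fourier series and the special form of the pair $(G\times G,\Delta)$. In general, neither $K$ nor its action on $\fg/\fk$ determines the answer. For example, the torus $\mathbb{T}^2$ gives opposite answers in $\mathrm{SU}(3)$ and in the motion group with the same isotropy representation.

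In Section \ref{sec:half} we show that projection onto a weight space gains half a derivative, on average over the group. In Section \ref{sec:full} we show that when \eqref{star} fails, the projection onto the $\fk$-fixed vectors gains a whole derivative in some direction transverse to $\fk$. In Section \ref{sec:owa} we turn this gain into a derivation, and prove that no derivation exists when \eqref{star} holds. We do not obtain a characterisation of operator weak amenability for groups of infinite dimension.

Section \ref{sec:other} treats the other three properties for all locally compact groups, by softer arguments which build on \cite{Lo2,FR,FKLS}. For a class of groups, operator amenability was expressed in \cite[Thm.\ 3.9]{FSS} by a coset ring condition; see also the description of ideals with bounded approximate identities in \cite{SK}. What we add there is the solution of that condition in terms of subgroups.

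Several of our tools come from elsewhere. Derivations built from invariant vector fields go back to Johnson \cite{Jo} and to Choi and Ghandehari \cite{CG}, and we localise them as in \cite{LLSS}. The operator calculus of Section \ref{ssec:calc} is standard \cite{Ri,NV}. The idea of deducing smoothing from a positive commutator is that of the Kato--Putnam theorem \cite{Ka}. The test functions of Section \ref{ssec:absence} are in the spirit of Herz \cite{He}. For a related problem, the H\"older regularity of $K$-finite coefficients of semisimple groups, see Dumas \cite{Du}.

\subsection{Background and notation}\label{ssec:back}
We identify $\FA(G/K)$ with the subalgebra $\FA(G:K)$ of right $K$-invariant functions in the Fourier algebra $\FA(G)$ of \cite{Ey}. Averaging over $K$ gives a completely contractive projection $P_K$ onto it. We have $\FA(G)\widehat\otimes\FA(G)=\FA(G\times G)$ and
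\[
\FA(G:K)\widehat\otimes\FA(G:K)=\FA(G\times G:K\times K)
\]
by \cite{ER} and \cite[Prop.\ 1.2]{FSS}. So completely bounded maps $\FA(G:K)\to\FA(G:K)^*$ correspond to bounded functionals on the last algebra. \emph{Weak amenability} of a commutative Banach algebra means that it has no non-zero bounded derivation into its dual or, equivalently, into any symmetric Banach module \cite{BCD}. \emph{Operator weak amenability} asks this only of completely bounded derivations into the dual. Other terms are as in \cite{FSS}.

The group $K$ lies in an open almost connected subgroup $H$ of $G$, and $H$ has arbitrarily small compact normal subgroups $N$ with $H/N$ a Lie group. Suppose $G$ has finite dimension. Then for small $N$ the Lie algebras $\fg$ and $\fk$ of one-parameter subgroups of $G$ and $K$ are identified with those of $H/N$ and $KN/N$. There is also a canonical continuous homomorphism $\iota:L\to G$, where $L$ is the simply connected Lie group of $\fg$. See \cite{MZ,HM}. Since $KN/N$ is compact, $\fg$ has an inner product for which $\ad\fk$ is skew-symmetric.

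Integrals on groups are taken with left Haar measure. For $Y\in\fg$ we put
\[
\partial_Yf(g)=\tfrac{d}{dt}\big|_{0}f(g\exp tY),\qquad D_Yf(g)=\tfrac{d}{dt}\big|_{0}f(\exp(tY)g).
\]
If $\pi$ is a unitary representation of $L$ on $\cH$, we also write $\pi$ for the derived representation on the smooth vectors $\cH^\infty$. These three notations are extended linearly to $\fg_\Cee$, so that $\pi(Y)^*=-\pi(\bar Y)$ on $\cH^\infty$. The constants implied by $\lesssim$ and $O(\cdot)$ never depend on the vectors involved or on the parameters $h$, $j$ and $\eps$.

\section{A smoothing estimate for weight vectors}\label{sec:half}

In this section $\fg$ is any finite dimensional real Lie algebra with an inner product, and $\ft$ is an abelian subalgebra with $\ad\ft$ skew-symmetric. For $\alpha\in\ft^*$ let
\[
\fg_\alpha=\{E\in\fg_\Cee:[Y,E]=i\alpha(Y)E\text{ for }Y\in\ft\}.
\]
We call $\alpha$ a \emph{root} if $\alpha\ne0$ and $\fg_\alpha\neq0$. Let $\fj=\fj(\ft)$ be the ideal generated by $[\ft,\fg]$. Then
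\begin{equation}\label{eq:j}
\fj_\Cee=\sum_{\alpha\ne0}\bigl(\fg_\alpha+[\fg_{-\alpha},\fg_\alpha]\bigr),
\end{equation}
since the right side is stable under $\ad\fg_\beta$ for every $\beta$.

Fix a unitary representation $\pi$ of $L$. For $\chi\in\ft^*$ let $p_\chi$ be the projection onto the vectors on which each $\pi(\exp Y)$, $Y\in\ft$, acts by $e^{i\chi(Y)}$. Let $(Y_i)$ be an orthonormal basis of $\fj$, and let $\Lambda=\Lambda_\fj$ be the positive self-adjoint operator defined by the closed form
\[
\|\Lambda v\|^2=\|v\|^2+\sum_i\|\pi(Y_i)v\|^2 .
\]
Operator monotonicity of the square root gives
\begin{equation}\label{eq:heinz}
\||\pi(X)|^{1/2}v\|\lesssim\|\Lambda^{1/2}v\|,\qquad |\ip{\pi(Z)v}{v}|\lesssim\|\Lambda^{1/2}v\|^2
\end{equation}
for $X\in\fj$ and $Z\in\fj_\Cee$.

\subsection{An operator calculus}\label{ssec:calc}
For $Y\in\fj_\Cee$ let $e_Y(\xi)=\xi(Y)$, $\xi\in\fj^*$. The Poisson bracket on $\fj^*$ is determined by $\{e_X,e_Y\}=e_{[X,Y]}$. Fix a real radial $\kappa\in C_c^\infty(\fj)$ which has small support and equals $1$ near $0$. For $a\in C_c^\infty(\fj^*)$ write $a(\xi)=\int\hat a(X)e^{i\xi(X)}dX$, and for $h>0$ put
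\[
\Op(a)=\Op_h(a)=\int_\fj\hat a(X)\kappa(hX)\pi(\exp hX)\,dX .
\]
Clearly $\|\Op(a)\|\le\|\hat a\|_1$ and $\Op(a)^*=\Op(\bar a)$. Reading $\hat a$ as a distribution, we also get $\Op(1)=1$ and $\Op(e_Y)=-ih\pi(Y)$. A \emph{symbol} is the sum of an affine function and an element of $C_c^\infty(\fj^*)$.

\begin{lemma}\label{lem:calc}
Let $0<h\le1$. The following hold in operator norm, uniformly on bounded subsets of $C_c^\infty(\fj^*)$.

{\bf (i)} If $a,b$ are symbols, one of which has compact support, then
\[
\Op(a)\Op(b)=\Op(ab)-\tfrac{ih}{2}\Op(\{a,b\})+O(h^2).
\]

{\bf (ii)} Let $a\in C_c^\infty(\fj^*)$ and $a^g(\xi)=a(\xi\circ\Ad g)$. Then, locally uniformly in $g$,
\[
\pi(g)\Op(a)\pi(g)^{-1}=\Op(a^g)+O(h^2).
\]
The error vanishes for $g\in\exp\ft$.
\end{lemma}

\begin{proof}
{\bf (i)} Taking adjoints, we may suppose $b$ has compact support. In the double integral for $\Op(a)\Op(b)$ use the Campbell--Hausdorff formula to substitute $\exp hW=\exp hX\exp hY$. We obtain $\int f_h(W)\pi(\exp hW)dW$, where
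\[
f_h(W)=\int\hat a(X)\hat b(Y)\kappa(hX)\kappa(hY)\,|\det(\partial Y/\partial W)|\,dX .
\]
On the support of the integrand $|W|\lesssim|X|+|Y|$, and all derivatives of $Y=Y(h,X,W)$ are bounded by polynomials in $|X|+|W|$, uniformly for $0\le h\le1$. Hence $f_h$ and its derivatives in $h$ decrease rapidly in $W$, and $f_h=f_0+hf_0'+O(h^2)$ in $L^1$. Since $W=X+Y+\frac h2[X,Y]+\cdots$, integration against $e^{i\xi(W)}$ identifies $f_0$ and $f'_0$ with the transforms of $ab$ and $-\frac i2\{a,b\}$. Inserting the factor $\kappa(hW)$ costs $O(h^2)$, by rapid decrease.

{\bf (ii)} The two operators differ only in the cut-off, which is $\kappa\circ\Ad g^{-1}$ in one and $\kappa$ in the other. These agree near $0$, and everywhere if $g\in\exp\ft$.
\end{proof}

\subsection{The gain of half a derivative}
We first treat a single frequency scale.

\begin{lemma}\label{lem:scale}
Let $a\in C_c^\infty(\fj^*\setminus\{0\})$, $\chi\in\ft^*$, and let $C\subset L$ be compact. Then
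\[
\int_C\|p_\chi\Op_h(a)\pi(g)w\|^2dg\lesssim h\|w\|^2\qquad(w\in\cH,\ 0<h\le1).
\]
\end{lemma}

\begin{proof}
We may suppose that $w$ is a smooth unit vector and $h$ is small. ``Invariant'' will refer to the compact closure of $\Ad(\exp\ft)$, acting on $\fj^*$.

Let $\xi\in\fj^*$ be non-zero. By \eqref{eq:j} and polarisation there are a root $\alpha$ and $E\in\fg_\alpha$ with $\xi(E)\neq0$ or $\xi([\bar E,E])\ne0$. The functions $|e_E|^2$ and $-ie_{[\bar E,E]}$ are real and invariant, and the second changes sign when $E$ is replaced by $\bar E$. So, after a partition of unity and a rescaling of $E$, we may suppose that $\supp a$ lies in a bounded invariant open set $U$ on which
\[
\text{(I)}\quad|e_E|^2>3\qquad\text{or}\qquad\text{(II)}\quad-ie_{[\bar E,E]}>3 .
\]

\emph{Step 1: auxiliary operators.} Take a real invariant $c\in C_c^\infty(\fj^*)$ with $c=1$ on $U$, and put $A=\Op(ce_E)$. Let $b=|ce_E|^2$ in case (I), and $b=-i\{ce_{\bar E},ce_E\}$ in case (II). Then $b>3$ on $U$. Choose a real invariant smooth function $k$ which vanishes near $\supp a$ and is constant off a compact subset of $U$, the constant being so large that $b+k^2>2$ everywhere. Put $R=\Op(k)^2$ and $m=(b+k^2-2)^{1/2}$. By Lemma \ref{lem:calc},
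\[
\Op(b)+R=2+\Op(m)^2+O(h).
\]
Also $A^*A=\Op(b)+O(h)$ in case (I), and $A^*A-AA^*=h\Op(b)+O(h^2)$ in case (II). Let $\nu=1$ in case (I) and $\nu=h$ in case (II), and set $P=A^*A+\nu R$. For small $h$ we get
\begin{equation}\label{eq:P}
P\ge1\text{ in case (I)},\qquad P\ge AA^*+h\text{ in case (II)}.
\end{equation}
By Lemma \ref{lem:calc} (ii), $P$ commutes with every $p_\beta$, and $Ap_\beta=p_{\beta+\alpha}A$.

\emph{Step 2: integration by parts.} Let $\mathcal U$ be the set of functions $u(g)=\Op(a')\pi(g)w$, where $a'$ is smooth and $\supp a'\subset\supp a$. Constants may depend on $a'$. For such $u$ and $Y\in\fj_\Cee$, Lemma \ref{lem:calc} gives
\begin{gather*}
Ru=O(h^2),\qquad \pi(Y)u=D_Yu+u_Y+O(h),\\
Au=-ih\pi(E)u+O(h^2),\qquad A^*u=-ih\pi(\bar E)u+O(h^2),
\end{gather*}
where $u_Y\in\mathcal U$ has symbol $\{e_Y,a'\}$. So for every bounded operator $T$,
\[
\ip{[T,A]u}{u}=-ih\bigl(D_E\ip{Tu}{u}+\ip{Tu_E}{u}+\ip{Tu}{u_{\bar E}}\bigr)+O(h^2\|T\|).
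\]
For $\psi\in C_c^\infty(L)$ it follows, with a constant independent of $T$, that
\begin{equation}\label{eq:trace}
\Bigl|\int\psi\,\ip{[T,A]u}{u}\Bigr|\lesssim h\sum_{x,y\in\{u,u_E,u_{\bar E}\}}\int_{\supp\psi}|\ip{Tx}{y}|+h^2\|T\| .
\end{equation}

\emph{Step 3: two estimates in case (II).} Let $T=P^{-1/2}A^*$. As $A^*A\le P$, we have $\|T\|\le1$ and $(AT)^2\le AA^*\le P-h$. Therefore
\[
AT\le(P-h)^{1/2}\le P^{1/2}-\tfrac h2P^{-1/2},\qquad TA=P^{1/2}-hP^{-1/2}R .
\]
Thus $\frac h2\ip{P^{-1/2}u}{u}\le\re\ip{[T,A]u}{u}+O(h^2)$. Now \eqref{eq:trace} yields
\begin{equation}\label{eq:hardy}
\int_{C'}\|P^{-1/4}u\|^2\lesssim1\qquad(u\in\mathcal U,\ C'\subset L\text{ compact}).
\end{equation}

Next let $P_1=A^*A+h$ and $P_2=AA^*+h$. The operators $P,P_1,P_2$ are at least $h$ and differ by $O(h)$. So $P_iP^{-1}$ and $PP_i^{-1}$ are $O(1)$. By the L\"owner--Heinz inequality the same holds for $P_i^sP^{-s}$ and $P^sP_i^{-s}$, $0\le s\le1$. Since $P_1^{-3/4}A^*P_2^{1/4}=P_1^{-1/2}A^*$ is a contraction, we obtain
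\begin{equation}\label{eq:quarter}
\|P^{-3/4}A^*P^{1/4}\|\lesssim1 .
\end{equation}

\emph{Step 4: conclusion.} In either case let $\theta=\sum_{n\ge0}p_{\chi+n\alpha}$ and $T=\theta P^{-1}A^*$, so that $\|T\|\le\nu^{-1/2}$. We have $A\theta=(\theta-p_\chi)A$ and $AP^{-1}A^*\le1$. Hence
\[
AT\le\theta-p_\chi,\qquad TA=\theta-\nu\theta P^{-1}R .
\]
For $u(g)=\Op(a)\pi(g)w$ this gives
\[
\|p_\chi u\|^2\le\re\ip{[T,A]u}{u}+O(h^2).
\]
We integrate against some $\psi\ge0$ which equals $1$ on $C$, and apply \eqref{eq:trace}. In case (I) its right side is $O(h)$ because $\|T\|\le1$. In case (II), \eqref{eq:quarter} shows that $|\ip{Tx}{y}|\lesssim\|P^{-1/4}x\|\|P^{-1/4}y\|$, so the right side is $O(h)$ by \eqref{eq:hardy}.
\end{proof}

The scales can be summed without loss. We put $\|\Lambda^{1/2}v\|=\infty$ off the domain of $\Lambda^{1/2}$.

\begin{theorem}\label{theo:half}
For every $\chi\in\ft^*$ and every compact $C\subset L$,
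\[
\int_C\|\Lambda^{1/2}p_\chi\pi(g)w\|^2dg\lesssim\|w\|^2\qquad(w\in\cH).
\]
\end{theorem}

\begin{proof}
Take a real radial $a_0\in C_c^\infty(\fj^*)$ equal to $1$ near $0$, and let $a(\xi)=a_0(\xi)-a_0(2\xi)$. Put $F_0=\Op_1(a_0)$ and $F_j=\Op_{2^{-j}}(a)$ for $j\ge1$. These operators commute with $p_\chi$, and $\sum_{j\le n}F_j=\Op_{2^{-n}}(a_0)\to1$ strongly.

If $c\in C_c^\infty(\fj^*)$ equals $1$ on $\supp a$, then $\Op(e_Y)\Op(a)=\Op(ce_Y)\Op(a)+O(h)$. Hence $\|\Lambda F_jv\|\lesssim2^j\|F_jv\|+\|v\|$, and this holds for $j=0$ too. With $c_j=2^{j/2}\|F_jv\|+2^{-j/2}\|v\|$ we get $|\ip{\Lambda F_kv}{F_jv}|\lesssim2^{-|j-k|/2}c_jc_k$. Summing, and using that $\Lambda^{1/2}$ is closed, we find
\begin{equation}\label{eq:LP}
\|\Lambda^{1/2}v\|^2\lesssim\|v\|^2+\sum_{j\ge1}2^j\|F_jv\|^2 .
\end{equation}

Let $\vartheta$ be a smooth real function on $\fj^*$ which is $0$ for $|\xi|\le M$ and $\pi/2$ for $|\xi|\ge2M$. Put $\tilde a(\xi)=\cos\vartheta(\xi)\sin\vartheta(2^l\xi)$ and $\tilde F_j=\Op_{2^{-j}}(\tilde a)$. For large $M$ and $l$ we have $\tilde a=1$ on the supports of all $a^g$, $g\in C^{-1}$. Lemma \ref{lem:calc} then gives $F_j\pi(g)=F_j\pi(g)\tilde F_j+O(2^{-j})$ on $C$. So by Lemma \ref{lem:scale},
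\[
2^j\int_C\|p_\chi F_j\pi(g)w\|^2dg\lesssim\|\tilde F_jw\|^2+2^{-j}\|w\|^2 .
\]
With $a_1=\cos^2\vartheta$ we have $\tilde a(\xi)^2=a_1(\xi)-a_1(2^l\xi)$, whence
\[
\tilde F_j^2=\Op_{2^{-j}}(a_1)-\Op_{2^{l-j}}(a_1)+O(2^{-j}).
\]
The sum over $j$ telescopes, so $\sum_j\|\tilde F_jw\|^2\lesssim\|w\|^2$. Now apply \eqref{eq:LP} to $v=p_\chi\pi(g)w$.
\end{proof}

The orthogonality relations for $\mathrm{SU}(2)$ show that the exponent $1/2$ cannot be increased.

\section{The gain of a whole derivative}\label{sec:full}

In this section $\fk$ is any subalgebra of $\fg$ with $\ad\fk$ skew-symmetric.

\subsection{Three configurations}
When $\fk$ is abelian, roots are taken with respect to $\fk$.

\begin{lemma}\label{lem:three}
Suppose that \eqref{star} fails and $\fk$ contains no non-zero ideal of $\fg$. Then one of the following holds.

{\bf (a)} Some subalgebra $\fs\cong\mathfrak{su}(2)$ of $\fk$ has a highest weight vector $E\in\fg_\Cee\setminus\fk_\Cee$ of positive weight.

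{\bf (b)} $\fk$ is abelian, and for some root $\gamma$ there is a non-zero $E\in\fg_\gamma\cap\fj(\ker\gamma)_\Cee$.

{\bf (c)} $\fk$ is abelian, and there are a hyperplane $\fh\subset\fk$ and an ideal $\fj_1$ of $\fg$ such that $\fj_1$ is generated as a Lie algebra by $[\fk,\fj_1]$ and commutes with $\fh+\fj(\fh)$. Moreover, there are $X_1\in\fj_1\setminus\fk$ and $X_2\in\fj(\fh)$ which commute with $\fk$ and satisfy $X_1-X_2\in\fk$.
\end{lemma}

\begin{proof}
If $\fk$ is nonabelian then, being a compact Lie algebra, it contains some $\fs\cong\mathfrak{su}(2)$. The set $\{Y\in\fk:[Y,\fk^\perp]=0\}$ is an ideal of $\fg$, hence zero. So $\fs$ acts non-trivially on $\fk^\perp$, and (a) holds.

Let $\fk$ be abelian. Suppose $E=[E_\alpha,E_\beta]\neq0$ for root vectors of linearly independent roots $\alpha$ and $\beta$, and put $\gamma=\alpha+\beta$. Since $\alpha$ does not vanish on $\ker\gamma$, the ideal $\fj(\ker\gamma)_\Cee$ contains $E_\alpha$, and hence $E$. This is (b).

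Otherwise, root spaces of independent roots commute. For each line $\ell\subset\fk^*$ through a root, let $\fj_\ell$ be the subalgebra generated by $\fg\cap\sum_{0\ne\alpha\in\ell}\fg_\alpha$. It is normalised by $\fg_0$ and centralised by the root spaces off $\ell$. So the $\fj_\ell$ are commuting ideals, and the weights of $\fj_\ell$ lie on $\ell$. If $\fh_\ell\subset\fk$ is the annihilator of $\ell$, then
\[
\fj(\fk)=\sum_\ell\fj_\ell,\qquad\fj(\fh_\ell)=\sum_{\ell'\ne\ell}\fj_{\ell'} .
\]
The ideals $\fk+\fj(\fk)$ and $\fh_\ell+\fj(\fh_\ell)$ are admissible. Take $X\notin\fk$ in the intersection in \eqref{star}. Then $X\in\fk+\sum_\ell X_\ell$ with $X_\ell\in\fj_\ell$, and $X_\ell\notin\fk$ for some $\ell$. As $X\in\fk+\fj(\fh_\ell)$, also $X_\ell\in\fk+\fj(\fh_\ell)$. Put $\fh=\fh_\ell$, $\fj_1=\fj_\ell$ and $X_1=X_\ell$, and choose $X_2\in\fj(\fh)$ with $X_1-X_2\in\fk$. The components of $X_1$ and $X_2$ of non-zero weight agree. They must vanish, since $\fj_1$ and $\fj(\fh)$ have no root in common. This is (c).
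\end{proof}

\subsection{The estimate}

\begin{theorem}\label{theo:full}
If \eqref{star} fails, there is $X\in\fg_\Cee\setminus\fk_\Cee$ with the following property. Let $\pi$ be a unitary representation of $L$, let $p$ be the projection onto the vectors fixed by $\exp\fk$, and let $C\subset L$ be compact. Then
\begin{equation}\label{eq:full}
\int_C\|p\,\pi(X)^*\pi(g)w\|^2dg\lesssim\|w\|^2\qquad(w\in\cH^\infty).
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathfrak c$ be the largest ideal of $\fg$ inside $\fk$. The vectors fixed by $\exp\mathfrak c$ form a subrepresentation containing the range of $p$, and \eqref{star} also fails for $(\fg/\mathfrak c,\fk/\mathfrak c)$. So we may suppose that $\mathfrak c=0$, and apply Lemma \ref{lem:three}.

\emph{Cases (a) and (b).} We take $X=E$, and write $E$ for $\pi(E)$ and $v=v(g)$ for $\pi(g)w$. Fix a non-negative $\psi\in C_c^\infty(L)$ equal to $1$ on $C$.

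In case (b) let $\theta=\sum_{n\ge0}p_{n\gamma}$ and $\ft=\ker\gamma$. In case (a) let $S\subset L$ be the compact connected subgroup with Lie algebra $\fs$, and take $\psi$ left $S$-invariant. In this case we enlarge $p$ to the projection onto the $S$-fixed vectors. We let $\theta$ be the projection onto the closed span of all highest weight vectors for $S$, and let $\ft\subset\fs$ be the line which defines the weights.

In both cases $E$ and $\bar E$ lie in $\fj(\ft)_\Cee$; put $\Lambda=\Lambda_{\fj(\ft)}$ and $r=\theta-p$. The group generated by $\exp\fk$ acts unitarily on each Hilbert space of $C^n$-vectors, normed by means of an orthonormal basis of $\fg$, and it commutes with $\Lambda$. So the projections $p,\theta,r$ preserve $\cH^\infty$ and commute with $\Lambda$. We claim that
\begin{gather}
E\theta=rE\theta,\label{eq:c1}\\
\int\psi\,\ip{Ev}{Erv}=\int\psi\,\|Erv\|^2,\label{eq:c2}\\
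\int_{\supp\psi}\|\Lambda^{1/2}rv\|^2\lesssim\|w\|^2.\label{eq:c3}
\end{gather}

In case (b), $E$ raises weights by $\gamma$, so \eqref{eq:c1} holds and $E^*E$ commutes with $r$. This gives \eqref{eq:c2}. The range of $r$ is fixed by $\exp\ft$, so \eqref{eq:c3} follows from Theorem \ref{theo:half}.

In case (a), $E$ commutes with the raising operator of $\fs$ and has positive weight, which gives \eqref{eq:c1}. On the Hilbert space of $C^1$-vectors, the trace class operator $\int\psi(g)\,v(g)\otimes v(g)^*dg$ commutes with $S$, hence with $r$. Therefore $\int\psi\,\ip{E(1-r)v}{Erv}=0$, which is \eqref{eq:c2}. Finally, let $p'$ be the sum of the weight projections of $\ft$ for the weights $0$ and $1$, in the usual integer normalisation. Both $p'$ and $\theta$ have rank one in each irreducible representation of $S$. By Schur's lemma they have the same average under conjugation by $S$. As $\supp\psi$ is $S$-invariant,
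\[
\int_{\supp\psi}\|\Lambda^{1/2}\theta v\|^2=\int_{\supp\psi}\|\Lambda^{1/2}p'v\|^2 ,
\]
and \eqref{eq:c3} follows from Theorem \ref{theo:half}.

Now \eqref{eq:c1} gives $\theta E^*=\theta E^*r$. Hence
\[
\|pE^*v\|^2=\|\theta E^*v\|^2-\|rE^*v\|^2\le\|E^*rv\|^2-\|rE^*v\|^2
\]
and
\[
D_E\ip{E^*rv}{rv}=D_E\ip{rE^*v}{v}=\ip{Ev}{Erv}-\|rE^*v\|^2 .
\]
We integrate both against $\psi$ and use \eqref{eq:c2} to obtain
\[
\int\psi\,\|pE^*v\|^2\le\int\psi\,\ip{[E,E^*]rv}{rv}-\int(D_E\psi)\ip{E^*rv}{rv}.
\]
Both $E^*$ and $[E,E^*]$ belong to $\pi(\fj(\ft)_\Cee)$. So \eqref{eq:heinz} and \eqref{eq:c3} give \eqref{eq:full}.

\emph{Case (c).} We take $X=X_1$. The operators $B_i=|\pi(X_i)|^{1/2}$ commute with $p$ and agree on its range. Let $p'$ be the projection onto the vectors fixed by $\exp\fh$. Let $L_1\subset L$ be the connected Lie subgroup with Lie algebra $\fk+\fj_1$. Then $B_2$ and $p'$ commute with each other and with $\pi(L_1)$. So for $x\in L_1$ and $v\in\cH^\infty$, \eqref{eq:heinz} gives
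\[
\|p\,\pi(X_1)\pi(x)v\|=\|B_1p\,\pi(x)B_2p'v\|\lesssim\|\Lambda_{\fj_1}^{1/2}p\,\pi(x)B_2p'v\| .
\]
Let $C_1$ be a compact identity neighbourhood in $L_1$. The ideal $\fj(\fk)$, formed inside $\fk+\fj_1$, is $\fj_1$. So Theorem \ref{theo:half} for $L_1$, followed by \eqref{eq:heinz}, gives
\[
\int_{C_1}\|p\,\pi(X_1)\pi(x)v\|^2dx\lesssim\|B_2p'v\|^2\lesssim\|\Lambda_{\fj(\fh)}^{1/2}p'v\|^2 .
\]
Put $v=\pi(g)w$ and integrate over $g\in C_1^{-1}C$. By Theorem \ref{theo:half} for $L$ and $\fh$, the integral of the right side is $O(\|w\|^2)$. By left invariance, the integral of the left side is at least the measure of $C_1$ times the integral in \eqref{eq:full}.
\end{proof}

\section{Operator weak amenability}\label{sec:owa}

In this section $G$ is a locally compact group of finite dimension, $K$ is a compact subgroup, and the notation is that of Section \ref{ssec:back}.

\subsection{Construction of derivations}

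\begin{proposition}\label{prop:exist}
If \eqref{star} fails, there is a non-zero completely bounded derivation $D:\FA(G:K)\to\FA(G:K)^*$ of the form
\begin{equation}\label{eq:der}
\ip{Du}{v}=\int_L\varphi\cdot\partial_X(u\circ\iota)\cdot(v\circ\iota),
\end{equation}
where $X\in\fg_\Cee$ and $\varphi\in C_c^\infty(L)$.
\end{proposition}

\begin{proof}
Take $X$ from Theorem \ref{theo:full}. Let $\lambda$ be the left regular representation of $G$, and let $\pi=\lambda\circ\iota$ and $p_K=\int_K\lambda(k)dk$. Put $V_g=p_K\pi(X)^*\pi(g^{-1})$ on $\cH^\infty$. As $p_K\le p$, we have
\begin{equation}\label{eq:V}
\int_C\|V_g\eta\|^2dg\lesssim\|\eta\|^2\qquad(C\subset L\text{ compact}).
\end{equation}
Each $u\in\FA(G:K)$ can be written as $\ip{\lambda(\cdot)\xi}{\eta}$ with $\xi=p_K\xi$ and $\|\xi\|\|\eta\|=\|u\|$. If $\eta$ is smooth, so is $u\circ\iota$, and $\partial_X(u\circ\iota)(g)=\ip{\xi}{V_g\eta}$. By \eqref{eq:V} and density, the distributional derivative defines a continuous map $u\mapsto\partial_X(u\circ\iota)$ from $\FA(G:K)$ to $L^2_{\mathrm{loc}}(L)$. It obeys the Leibniz rule on a dense subset, hence everywhere. So \eqref{eq:der} defines a bounded derivation for every $\varphi$.

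Since $X\notin\fk_\Cee$, some $u\in C_c^\infty(H/KN)\subset\FA(G:K)$ has $\partial_X(u\circ\iota)(e)\ne0$. Hence $D\neq0$ for suitable $\varphi$.

For $\xi\in L^2(G\times G)$ and $\eta$ in the algebraic tensor product $\cH^\infty\otimes L^2(G)$, put
\[
\ip{T\xi}{\eta}=\int_L\varphi(g)\ip{(1\otimes\pi(g))\xi}{(V_g\otimes1)\eta}\,dg .
\]
Expansion in an orthonormal basis of the second factor shows that \eqref{eq:V} holds for $V_g\otimes1$. So $T$ is a bounded operator. It commutes with right translations, and thus lies in $\mathrm{VN}(G\times G)=\FA(G\times G)^*$. Since $T(u\otimes v)=\ip{Du}{v}$, the map $D$ is completely bounded.
\end{proof}

\subsection{Absence of derivations}\label{ssec:absence}

\begin{proposition}\label{prop:absent}
If \eqref{star} holds, then $\FA(G:K)$ is operator weakly amenable.
\end{proposition}

\begin{proof}
Suppose $D:\FA(G:K)\to\FA(G:K)^*$ is a non-zero completely bounded derivation.

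\emph{Step 1: reduction to Lie groups.} Compactly supported functions are dense in $\FA(G:K)$. By regularity and the derivation law, $\ip{Du}{v}=0$ when $u$ and $v$ have disjoint compact supports. So after a left translation, $\ip{Du}{v}\ne0$ for some $u,v\in\FA(H:K)$. As $N$ shrinks, $P_Nu\to u$ and $P_Nv\to v$. Hence for small $N$ we get a non-zero completely bounded derivation on $\FA(H:KN)\cong\FA(H/N:KN/N)$; see \cite[Lem.\ 3.4]{FSS}. We may therefore suppose that $G$ is a Lie group.

\emph{Step 2: the form of $D$.} Let $M=G/K$, and let $T$ be the functional on $\FA(G\times G:K\times K)$ with $T(u\otimes v)=\ip{Du}{v}$. Test functions embed continuously and densely in the Fourier algebra of a Lie group \cite[(3.26)]{Ey}, so $T$ is a non-zero distribution on $M\times M$. For test functions $f$ on $M$ and $w$ on $M\times M$ we have
\[
T\bigl((f\otimes1-1\otimes f)w\bigr)=\ip{Df}{w|_{\mathrm{diagonal}}} .
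\]
Indeed, for elementary tensors $w$ this is the derivation law. In a convex chart write $u(x)-u(y)=\sum_i(x_i-y_i)w_i(x,y)$ with $w_i$ smooth. For $v$ supported in the chart we find $\ip{Du}{v}=\sum_i\ip{Dx_i}{v\,\partial u/\partial x_i}$, where the coordinates $x_i$ have been cut off away from $\supp v$. Thus $D$ is given by a vector field on $M$ with distributional coefficients.

Average the left translates of $D$ against a smooth bump function near $e$. The result is a completely bounded derivation, and it is non-zero if the bump is narrow. Its vector field is smooth, because $G$ is transitive on $M$. After a further translation we may thus suppose that, on test functions,
\begin{equation}\label{eq:T}
T(w)=\int_G\bigl(\partial_{X(g)}w(\cdot,g)\bigr)(g)\,dg .
\end{equation}
Here $X:G\to\fg_\Cee$ is a smooth lift of the vector field, and $X(e)\notin\fk_\Cee$.

Formula \eqref{eq:T} also defines a functional $T'$ on $C_c^\infty(G/K_e\times G/K_e)$. Let $O$ be a neighbourhood of the base point on which the covering $G/K_e\to M$ is injective. If $w$ is supported in $O\times O$, then $T'(w)=[K:K_e]\,T(P_{K\times K}w)$. So for these $w$,
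\begin{equation}\label{eq:Tbound}
|T'(w)|\lesssim\|w\|_{\FA(G\times G)} .
\end{equation}

\emph{Step 3: test functions.} By \eqref{star} there is an admissible ideal $\fri$ with $X(e)\notin(\fk+\fri)_\Cee$. Multiplying $D$ by $i$ if necessary, we have $\re X(e)\notin\fk+\fri$. Decompose $\fg=\fk\oplus\fm_1\oplus\fm_2$ orthogonally, with $\fk\oplus\fm_1=\fk+\fri$, and let $q$ be the projection onto $\fm_2$. Put $m=\dim\fm_2$ and $n=\dim\fg/\fri$. Admissibility says that $m\ge n-1$.

For small $\rho$, the expression $k\exp Y_1\exp Y_2$, with $k\in K_e$, $Y_i\in\fm_i$ and $|Y_i|<2\rho$, gives coordinates on a neighbourhood of $K_e$. The functions $|Y_1|$ and $|Y_2|$ are $K_e$-bi-invariant. As $\fk+\fri$ is a subalgebra,
\begin{equation}\label{eq:Y2}
Y_2(\exp(W)z)=Y_2(z)\qquad(W\in\fk+\fri\text{ near }0,\ z\text{ near }e).
\end{equation}
Fix a real radial $f\in C_c^\infty(\fg)$, supported in the ball of radius $\rho$ and equal to $1$ near $0$. For small $\eps>0$ let $\xi_\eps=f(Y_1)f(Y_2/\eps)$, extended by zero. This is a $K_e$-bi-invariant test function, and $\|\xi_\eps\|_2^2\lesssim\eps^m$.

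Choose $Y_0\in\fm_2$ with $df_{Y_0}(q\re X(e))<0$. For a small fixed $\delta>0$ let
\[
S_\eps=\{\exp W\exp\eps Y:W\in\fri,\ Y\in\fri^\perp,\ |W|<\delta,\ |Y-Y_0|<\delta\}.
\]
The Haar measure of $S_\eps$ is comparable to $\eps^n$. Let $c\ge0$ be a non-zero test function on $G/K_e$, supported in $O$ and close to the base point, and put
\[
w_\eps(s,t)=c(s)c(t)\int_{S_\eps}\xi_\eps(s^{-1}xt)\,dx .
\]
This is a fixed test function times the coefficient of $\xi_\eps$ and $1_{S_\eps}$ in the two-sided regular representation of $G\times G$ on $L^2(G)$. Hence
\begin{equation}\label{eq:upper}
\|w_\eps\|_{\FA(G\times G)}\lesssim\eps^{(m+n)/2}\le\eps^{n-1/2}.
\end{equation}

We now bound $\re T'(w_\eps)$ from below. The integrand in \eqref{eq:T} is right $K_e$-invariant, so it suffices to evaluate it for $g$ near $e$. Let $Z=\re X(g)$ and $x=\exp W\exp\eps Y\in S_\eps$. Since $\fri$ is an ideal,
\[
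\exp(-tZ)g^{-1}xg=\exp(W')\exp(-tZ)\exp\bigl(\eps\Ad(g^{-1})Y\bigr)
\]
with $W'\in\fri$ small. Near $e$ we have $f(Y_1)=1$, and the differential of $Y_2$ at $e$ is $q$. So \eqref{eq:Y2} gives
\[
\eps\,\tfrac d{dt}\big|_0\,\xi_\eps\bigl(\exp(-tZ)g^{-1}xg\bigr)=-df_{q\Ad(g^{-1})Y}(qZ)+O(\eps).
\]
If $\delta$ and the support of $c$ are small enough, the right side exceeds a positive constant for all small $\eps$. The term of $T'(w_\eps)$ in which the derivative falls on $c$ is $O(\eps^n)$. Thus $\re T'(w_\eps)\gtrsim\eps^{n-1}$. As $\eps\to0$, this contradicts \eqref{eq:Tbound} and \eqref{eq:upper}.
\end{proof}

\subsection{The characterisation, and examples}
Propositions \ref{prop:exist} and \ref{prop:absent} together prove our main result.

\begin{theorem}\label{main}
Let $G$ be a locally compact group of finite dimension, for instance a Lie group, and let $K$ be a compact subgroup. Then the following are equivalent:

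{\bf (i)} $\FA(G/K)$ is operator weakly amenable;

{\bf (ii)} $\fk=\bigcap(\fk+\fri)$, where $\fri$ runs over the ideals of $\fg$ with $\dim\fk/(\fk\cap\fri)\le1$.
\end{theorem}

\begin{corollary}\label{cor:ex}
Let $G$ be a Lie group and $K$ a compact subgroup.

{\bf (i)} If $\dim K\le1$, then $\FA(G/K)$ is operator weakly amenable.

{\bf (ii)} If $\FA(G/K)$ is operator weakly amenable, then the ideal of $\fg$ generated by $[\fk,\fk]$ lies in $\fk$.

{\bf (iii)} If $\fg$ is simple and $\fk\ne\fg$, then $\FA(G/K)$ is operator weakly amenable if and only if $\dim K\le1$.

{\bf (iv)} If $G=V\rtimes K$ with $V$ a vector group, then $\FA(G/K)$ is operator weakly amenable if and only if $K_e$ acts on $V$ through an abelian group.
\end{corollary}

\begin{proof}
For (i) take $\fri=0$. Every admissible ideal contains $[\fk,\fk]$, which gives (ii). In (iii) the only ideals are $0$ and $\fg$. Necessity in (iv) follows from (ii). For sufficiency, split $V$ orthogonally into $K_e$-invariant subspaces $V_i$ of dimension at most $2$, and let $\fk_i$ be the kernel of the action of $\fk$ on $V_i$. The ideals $V_i^\perp+\fk_i$ are admissible, and $\bigcap_i(V_i^\perp+\fk)=\fk$.
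\end{proof}

Part (ii), applied to $(G\times G,\Delta)$, contains \cite[Thm.\ 3.1]{FSS}. Consider also the sphere, Euclidean space and real hyperbolic space of dimension $n$, as coset spaces of their isometry groups. By (i) and (ii), their Fourier algebras are operator weakly amenable exactly when $n\le2$. By (iii), $\FA(\mathrm{SU}(3)/\mathbb{T}^2)$ is not operator weakly amenable. By (iv), the motion group $\Cee^3\rtimes\mathbb{T}^2$ with the same isotropy representation gives the opposite answer.

\section{Other amenability properties}\label{sec:other}

From now on $G$ is any locally compact group, and $K$ is a compact subgroup.

\subsection{Weak amenability of $\FA(G/K)$}

\begin{theorem}
The following are equivalent:

{\bf (i)} $\FA(G/K)$ is weakly amenable;

{\bf (ii)} $\FA(G/K)$ is hyper-Tauberian;

{\bf (iii)} $[G_e,G_e]\subset K$.
\end{theorem}

\begin{proof}
If (iii) holds, the closure of $[G_e,G_e]$ is a compact normal subgroup of $G$ inside $K$. Factoring it out makes $G_e$ abelian, so (ii) holds by \cite[Lem.\ 3.4 and Thm.\ 3.7]{FSS}. That (ii) implies (i) is \cite[Thm.\ 5]{Sa2}.

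Assume (i), and let $N=\bigcap_{s\in G_e}s(K\cap G_e)s^{-1}$. For $s\in G_e$, the map $u\mapsto u(\cdot\,s)|_{G_e}$ is a contractive homomorphism from $\FA(G:K)$ to $\FA(G_e/N)$. The closed algebra generated by the ranges of these maps is non-zero, is stable under conjugation and under left and right translations, and separates the points of $G_e/N$. A closed subalgebra with these properties is the whole Fourier algebra \cite{TT,BLS}. By (i), every bounded derivation from $\FA(G_e/N)$ into its dual vanishes on each of the ranges, and so is zero. A connected group with weakly amenable Fourier algebra is abelian \cite{Lo2}. Hence $[G_e,G_e]\subset N\subset K$.
\end{proof}

\subsection{Operator amenability and amenability of $\FA(G/K)$}

\begin{theorem}
{\bf (i)} $\FA(G/K)$ is operator amenable if and only if $G$ is amenable and $K$ has a closed subgroup $N$ of finite index whose normaliser has finite index in $G$.

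{\bf (ii)} $\FA(G/K)$ is amenable if and only if $G$ has a subgroup $G_1$ of finite index with $[G_1,G_1]\subset K$.
\end{theorem}

\begin{proof}
Let $\Sigma=\{(s,t)\in G\times G:s^{-1}t\in K\}$.

{\bf (i)} For sufficiency we argue as in \cite[Thm.\ 3.9]{FSS}. Let $G_0$ be the normaliser of $N$. Then $\Sigma$ is a finite union of two-sided translates of the closed subgroup $\{(s,t)\in G_0\times G_0:s^{-1}t\in N\}$. As $G$ is amenable, the ideal of $\FA(G\times G)$ vanishing on $\Sigma$ has a bounded approximate identity \cite{FKLS}, and so has $\FA(G)$ \cite{Le}. Applying $P_{K\times K}$ and $P_K$, we get bounded approximate identities for the kernel of the multiplication map of $\FA(G:K)$ and for $\FA(G:K)$ itself. This gives operator amenability, by the operator space form of \cite[Thm.\ 3.10]{CL}.

Conversely, let $\FA(G:K)$ be operator amenable. Its bounded approximate identity serves for $\FA(G)$, since $\FA(G:K)\FA(G)$ contains all compactly supported elements. So $G$ is amenable \cite{Le}. A bounded approximate diagonal converges pointwise to $1_\Sigma$. Thus $1_\Sigma$ lies in the Fourier--Stieltjes algebra of the discrete group $G_d\times G_d$. By Host's idempotent theorem \cite{Ho}, it is a finite linear combination of indicators of cosets. Hence
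\[
1_\Sigma=\ip{\sigma(\cdot)\xi}{\eta},
\]
where $\sigma$ is the permutation representation on $\ell^2(\Omega)$ for some $G\times G$-set $\Omega$, and $\xi,\eta$ have finite support.

The set $\Sigma$ is invariant under $\Delta$ on the left and $K\times\{e\}$ on the right. So we may replace $\eta$ and $\xi$ by their projections onto the fixed vectors of these two groups, respectively. The projection of a point mass is zero if its orbit is infinite, and is supported on the orbit otherwise. Thus $\supp\eta$ is now finite and $\Delta$-invariant, and $\supp\xi$ is finite and $K\times\{e\}$-invariant. We discard all $G\times G$-orbits which do not meet $\supp\eta$.

Choose a normal subgroup $G_0$ of finite index in $G$ whose diagonal fixes $\supp\eta$ pointwise. For $\omega\in\Omega$ let $N_\omega=\{s:(s,e)\omega=\omega\}$. If $\omega\in\supp\eta$, then $G_0$ normalises $N_\omega$. Since $N_{(a,b)\omega}=aN_\omega a^{-1}$ and $G_0$ is normal, this holds for all $\omega$. Let $N=\bigcap_{\omega\in\supp\xi}N_\omega$. For $s\in N$ we have $1_\Sigma(s,e)=1_\Sigma(e,e)=1$, so $N\subset K$. Then $N$ is the kernel of the action of $K$ on $\supp\xi$, and has finite index in $K$. Its closure is the required subgroup.

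{\bf (ii)} Given $G_1$, we may suppose it closed and normal. Factoring out the closure of $[G_1,G_1]$, we may suppose it abelian. Then (i) applies with $N=K\cap G_1$. For virtually abelian $G$, the Banach and operator projective norms on $\FA(G)\otimes\FA(G)$ are equivalent \cite{Lo1}. The same then holds for the complemented subalgebra $\FA(G:K)$, which is therefore amenable.

Conversely, let $\FA(G:K)$ be amenable. It is then operator amenable. Take $N$ from (i), and let $G_0$ be its normaliser. Enlarge $N$ to the largest normal subgroup of $G_0$ inside $K\cap G_0$. Then $K'=(K\cap G_0)/N$ is a finite subgroup of $G'=G_0/N$, and finitely many of its conjugates have trivial intersection.

Take a bounded approximate diagonal for the Banach projective norm, and apply the isometry $u\mapsto\check u$ of $\FA(G)$, $\check u(t)=u(t^{-1})$, in the second variable. The pointwise limit is the indicator of $\{(s,t):ts\in K\}$, which therefore lies in $\mathrm B(G_d\times G_d)$. We restrict to $G_0\times G_0$, pass to the quotient, and translate. This shows that the indicator of $\{(s,t):ts\in gK'g^{-1}\}$ lies in $\mathrm B(G'_d\times G'_d)$ for each $g\in G'$. A finite product of these is the indicator of the anti-diagonal, which is thus in the coset ring of $G'\times G'$ \cite{Ho}. By \cite{FR}, this forces $G'$ to have an abelian subgroup of finite index. Its preimage in $G_0$ is the required $G_1$.
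\end{proof}

The operator amenable examples given in \cite{FSS} are those in which $N$ is normal in $G$. There are others. If $Q$ is an infinite compact group and $\mathbb Z_2$ exchanges the factors of $Q\times Q$, then (i) applies to $K=Q\times\{e\}$ in $G=(Q\times Q)\rtimes\mathbb Z_2$. Yet $K$ contains no non-trivial normal subgroup of $G$.

\begin{thebibliography}{99}
\bibitem{BCD} W. G. Bade, P. C. Curtis and H. G. Dales, Amenability and weak amenability for Beurling and Lipschitz algebras, \emph{Proc. London Math. Soc.} 55 (1987).
\bibitem{BLS} M. E. B. Bekka, A. T. Lau and G. Schlichting, On invariant subalgebras of the Fourier--Stieltjes algebra of a locally compact group, \emph{Math. Ann.} 294 (1992).
\bibitem{CG} Y. Choi and M. Ghandehari, Weak and cyclic amenability for Fourier algebras of connected Lie groups, \emph{J. Funct. Anal.} 266 (2014).
\bibitem{CL} P. C. Curtis and R. J. Loy, The structure of amenable Banach algebras, \emph{J. London Math. Soc.} 40 (1989).
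\bibitem{Du} G. Dumas, Regularity of $K$-finite matrix coefficients of semisimple Lie groups, arXiv:2409.07944.
\bibitem{ER} E. G. Effros and Z.-J. Ruan, \emph{Operator Spaces}, Oxford University Press, 2000.
\bibitem{Ey} P. Eymard, L'alg\`ebre de Fourier d'un groupe localement compact, \emph{Bull. Soc. Math. France} 92 (1964).
\bibitem{Fo} B. E. Forrest, Fourier analysis on coset spaces, \emph{Rocky Mountain J. Math.} 28 (1998).
\bibitem{FKLS} B. E. Forrest, E. Kaniuth, A. T. Lau and N. Spronk, Ideals with bounded approximate identities in Fourier algebras, \emph{J. Funct. Anal.} 203 (2003).
\bibitem{FR} B. E. Forrest and V. Runde, Amenability and weak amenability of the Fourier algebra, \emph{Math. Z.} 250 (2005).
\bibitem{FSS} B. E. Forrest, E. Samei and N. Spronk, Convolutions on compact groups and Fourier algebras of coset spaces, arXiv:0705.4277.
\bibitem{FSS2} B. E. Forrest, E. Samei and N. Spronk, Weak amenability of Fourier algebras on compact groups, arXiv:0808.1858.
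\bibitem{He} C. Herz, Harmonic synthesis for subgroups, \emph{Ann. Inst. Fourier} 23 (1973).
\bibitem{HM} K. H. Hofmann and S. A. Morris, \emph{The Lie Theory of Connected Pro-Lie Groups}, European Mathematical Society, 2007.
\bibitem{Ho} B. Host, Le th\'eor\`eme des idempotents dans $B(G)$, \emph{Bull. Soc. Math. France} 114 (1986).
\bibitem{Jo} B. E. Johnson, Non-amenability of the Fourier algebra of a compact group, \emph{J. London Math. Soc.} 50 (1994).
\bibitem{Ka} T. Kato, Smooth operators and commutators, \emph{Studia Math.} 31 (1968).
\bibitem{LLSS} H. H. Lee, J. Ludwig, E. Samei and N. Spronk, Weak amenability of Fourier algebras and local synthesis of the anti-diagonal, arXiv:1502.05214.
\bibitem{LSS} H. H. Lee, E. Samei and N. Spronk, $p$-Fourier algebras on compact groups, arXiv:1411.2336.
\bibitem{Le} H. Leptin, Sur l'alg\`ebre de Fourier d'un groupe localement compact, \emph{C. R. Acad. Sci. Paris} 266 (1968).
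\bibitem{Lo1} V. Losert, On tensor products of Fourier algebras, \emph{Arch. Math.} 43 (1984).
\bibitem{Lo2} V. Losert, On weak amenability of Fourier algebras, arXiv:2305.13955.
\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.
\bibitem{NV} P. D. Nelson and A. Venkatesh, The orbit method and analysis of automorphic forms, \emph{Acta Math.} 226 (2021).
\bibitem{Ri} M. A. Rieffel, Lie group convolution algebras as deformation quantizations of linear Poisson structures, \emph{Amer. J. Math.} 112 (1990).
\bibitem{Ru} Z.-J. Ruan, The operator amenability of $A(G)$, \emph{Amer. J. Math.} 117 (1995).
\bibitem{Sa1} E. Samei, Bounded and completely bounded local derivations from certain commutative semisimple Banach algebras, \emph{Proc. Amer. Math. Soc.} 133 (2005).
\bibitem{Sa2} E. Samei, Hyper-Tauberian algebras and weak amenability of Fig\`a-Talamanca--Herz algebras, \emph{J. Funct. Anal.} 231 (2006).
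\bibitem{SK} N. Shravan Kumar, Ideals with bounded approximate identities in the Fourier algebras on homogeneous spaces, \emph{Indag. Math.} 24 (2013).
\bibitem{Sp} N. Spronk, Operator weak amenability of the Fourier algebra, \emph{Proc. Amer. Math. Soc.} 130 (2002).
\bibitem{TT} M. Takesaki and N. Tatsuuma, Duality and subgroups, \emph{Ann. of Math.} 93 (1971).
\end{thebibliography}

\end{document}
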